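# Real curve arrangements and the log-Chern slope 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokora and Szemberg asked whether every real conic-line arrangement with ordinary singularities has log-Chern slope at most $5/2$. We prove this bound up to an error $n^{-1/2+o(1)}$ for arrangements of $n$ smooth real curves of bounded degree, provided that boundedly many non-real points have multiplicity at least four. For conic-line arrangements with real singular points, the set of limit slopes is exactly $[2,5/2]$. The exact question remains open. We show that the exact bound fails if tangencies are allowed, and that its combinatorial form fails if a conic is replaced by a convex oval.

*Mathematics Subject Classification:* 14N20, 14C20, 52C30.

## 1. Introduction

The log-Chern slope of a complex line arrangement is at most $8/3$, by a theorem of Sommese [So]. Over the reals, Melchior's inequality [Me] lowers the bound to $5/2$, and Eterović, Figueroa and Urzúa [EFU] showed that real slopes accumulate on all of $[2,5/2]$. Melchior's proof depends on the fact that two lines never enclose a region, so it breaks down when conics are present. Janasz and Pokora [JP] applied it to certain arrangements with one conic by deleting that conic.

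By an *arrangement* we mean a set $\mathcal C=\{C_1,\dots,C_n\}$ of smooth curves in $\mathbb P^2_{\mathbb C}$, of degrees $d_1,\dots,d_n$, any two of which meet transversally. Let $m_p$ be the number of curves through $p$, let $t_r$ be the number of points with $m_p=r$, and put
$$f_0=\sum_{r\ge2}t_r,\qquad f_1=\sum_{r\ge2}rt_r .$$
Blow up the points with $m_p\ge3$ and take the reduced total transform. The resulting log surface has Chern numbers [PSz, Section 6]
$$\bar c_1^2=9+\sum_i(d_i^2-6d_i)+3f_1-4f_0,\qquad \bar c_2=3+\sum_i(d_i^2-3d_i)+f_1-f_0. \tag{1}$$
Its slope is $E(\mathcal C)=\bar c_1^2/\bar c_2$. We will use the combinations
$$\Phi:=2\bar c_1^2-5\bar c_2=3-3\sum_i d_i(d_i-1)+f_1-3f_0, \tag{2}$$
$$\bar c_1^2-2\bar c_2=3-\sum_i d_i^2+f_1-2f_0. \tag{3}$$

An arrangement is *real* if each curve has a real equation, and *totally real* if, in addition, all its singular points are real.

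**Question 1** (Pokora and Szemberg [PSz, Section 6]). Does every real conic-line arrangement satisfy $E\le5/2$?

We say that a real arrangement has *type $(\delta,b)$* if all its degrees are at most $\delta$ and at most $b$ non-real points have multiplicity at least $4$. Non-real double and triple points are unrestricted. Totally real conic-line arrangements have type $(2,0)$.

Our main result, Theorem 10, says that large arrangements of a fixed type, apart from degenerate ones, satisfy
$$2-O(n^{-1})\le E\le \tfrac52+O(n^{-1/2}\log^{\kappa}n).$$
Both $2$ and $5/2$ are optimal. This falls short of a full answer to Question 1 in two respects: there is an error term, and the non-real points of high multiplicity are restricted. The proof relies on the incidence theorem of Pach and Sharir [PS] and the cutting theorem of Sharir and Zahl [SZ].

The paper is organized as follows. Section 2 presents real arrangements of circles and lines with $\Phi=-4$, and a degeneration of them with slope $8/3$. Section 3 shows that an arrangement either has quadratically many singular points or lies mostly in a pencil. Section 4 contains a Melchior-type inequality, which Section 5 applies to Harbourne indices. Section 6 determines the limit slopes and gives the example with an oval.

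**Notation.** Singular points are counted over $\mathbb C$. Constants may depend on $\delta$ and $b$. For conic-line arrangements, $d$ is the number of lines and $k$ is the number of conics.

## 2. A real arrangement of circles and lines

We begin with a family showing that there is little room in Question 1, even with many conics. It is a twisted real form of the construction of the Fermat line arrangements.

### 2.1. The construction

Fix $m\ge3$, the points $P=(0,0)$ and $Q=(1,0)$, and an angle $\theta\notin\frac{\pi}{m}\mathbb Z$. For $i\in\mathbb Z/m$, let $\ell_i$ and $\ell_i'$ be the lines of direction $\theta+i\pi/m$ through $P$ and $Q$, respectively. For $s=1,\dots,m-1$, let $K_s$ be the circle through $P$ and $Q$ from which these points are seen at the directed angle $s\pi/m$.

Let $\mathcal A_m$ consist of these curves, the line $PQ$ and the line at infinity. Thus $d=2m+2$ and $k=m-1$.

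**Proposition 2.** *The arrangement $\mathcal A_m$ has only ordinary singularities and is of type $(2,2)$. Its Chern numbers are*
$$\bar c_1^2=5m^2-7,\qquad \bar c_2=2m^2-2 .$$
*In particular, $\Phi=-4$.*

*Proof.* By the inscribed angle theorem, $\ell_i\cap\ell_j'$ lies on one of the circles if $i\ne j$. It lies at infinity if $i=j$. This gives $m^2$ triple points.

Each of $P,Q$ lies on $2m$ curves, and each of the two circular points at infinity lies on $m$ curves. There is also the point at infinity of $PQ$. Together these points account for
$$3m^2+2\binom{2m}2+2\binom m2+1=8m^2-3m+1$$
intersections. This equals the Bézout number $\binom d2+2dk+4\binom k2$. Hence there are no other singular points, and all intersections are transversal.

We obtain $f_0=m^2+5$ and $f_1=3m^2+6m+2$, and (1) applies. ∎

### 2.2. A tangential degeneration

Now take $\theta=0$, so that $\ell_0=\ell_0'=PQ$. Each circle becomes tangent to one line at $P$ and to another at $Q$. We compute the Chern numbers of the resulting reduced curve on its minimal log resolution.

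**Proposition 3.** *For $\theta=0$ one has $\bar c_1^2=5m^2-8m$ and $\bar c_2=2(m-1)^2$. The slope exceeds $5/2$ for every $m\ge3$, and it equals $8/3$ for $m=4$.*

*Proof.* Blow up $P,Q$ and contract the strict transform of $PQ$. We obtain $S=\mathbb P^1\times\mathbb P^1$, with coordinates $x=e^{2i\alpha}$ and $y=e^{2i\beta}$, where $\alpha,\beta$ are the directions from $P,Q$. The boundary consists of the $3m$ curves
$$x=\zeta,\qquad y=\zeta,\qquad x=\zeta y\qquad(\zeta^m=1).$$
They have $m^2$ ordinary triple points and two ordinary $m$-fold points. Blowing these up gives the minimal log resolution of the plane curve, with $PQ$ as the exceptional curve over $(1,1)$.

For $N$ smooth rational curves $D_i\subset S$ with ordinary singularities, adjunction and additivity of the Euler number give
$$\bar c_1^2=K_S^2-\sum D_i^2-4N+3f_1-4f_0,\qquad \bar c_2=e(S)-2N+f_1-f_0 .$$
Substitute $K_S^2=8$, $e(S)=4$, $N=3m$, $\sum D_i^2=2m$, $f_0=m^2+2$ and $f_1=3m^2+2m$. This gives the stated numbers, and $2\bar c_1^2-5\bar c_2=4m-10$. ∎

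## 3. A Beck-type alternative for real arrangements

To control the slope, we need to know when $\bar c_2$ is small. We follow Beck's dyadic argument [Be], and then use the Hodge index theorem, in the spirit of [PSz, Section 3], to recognize a pencil.

**Theorem 4** (Pach and Sharir [PS]). *Consider $N$ simple curves in $\mathbb R^2$, any two of which have at most $q-1$ common points, where $q\ge2$. The number of their incidences with $\tau$ points is*
$$O_q\bigl(\tau^{q/(2q-1)}N^{(2q-2)/(2q-1)}+\tau+N\bigr).$$

**Proposition 5.** *Fix $\delta$, $b$ and $0<\eta<1$. There is $c>0$ such that every sufficiently large arrangement of type $(\delta,b)$ satisfies one of the following:*

1. *$f_0\ge cn^2$;*
2. *at least $(1-\eta)n$ of its curves are members of one pencil.*

*Proof.* Choose a real affine chart containing all real singular points. The real locus of each curve has boundedly many connected components. Apply Theorem 4 to these components, with $q=\delta^2+1$. For $r$ larger than a constant, the number of real points with $m_p\ge r$ is then
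$$O\bigl(n^2r^{-2-1/\delta^2}+n/r\bigr). \tag{4}$$
Summing over dyadic ranges gives
$$\sum_{\substack{p\text{ real}\\ R\le m_p\le\varepsilon n}}\binom{m_p}2=O\bigl((R^{-1/\delta^2}+\varepsilon)n^2\bigr).$$
Fix $R\ge4$ and $\varepsilon>0$ so that this sum is at most $\eta n^2/8$, and put $c=\eta/(8R^2)$.

Suppose that $f_0<cn^2$. Let $Z$ consist of the real points with $m_p>\varepsilon n$ and the non-real points with $m_p\ge4$. By (4), the size of $Z$ is bounded independently of $n$. Points with $m_p<R$ account for at most $\eta n^2/8$ pairs of curves. Hence at most $\eta n^2/4$ pairs meet outside $Z$.

Blow up $Z$. The strict transforms have classes
$$d_iH-\sum_{p\in Z\cap C_i}E_p, \tag{5}$$
and there are at most $T=\delta2^{|Z|}$ such classes. A class of negative square contains at most one irreducible curve. After discarding at most $T$ curves, all remaining strict transforms are therefore nef.

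By transversality, two strict transforms are disjoint exactly when the original curves do not meet outside $Z$. By the Hodge index theorem, two of the remaining curves are disjoint exactly when their classes are proportional and have square zero. Thus "equal or disjoint" is an equivalence relation on them.

If every equivalence class had fewer than $(1-\eta)n$ elements, at least $(n-T)(\eta n-T)/2$ pairs would meet outside $Z$. For large $n$ this exceeds $\eta n^2/4$. So some equivalence class has at least $(1-\eta)n$ elements.

A class (5) of square zero involves some $E_p$, and all its nonzero exceptional coefficients equal $-1$. Proportional classes of this form are therefore equal. Our curves consequently have the same degree $e$ and pass through the same $e^2$ points.

Take the pencil spanned by two of them. Its member through a further point of a third curve meets that curve in more than $e^2$ points, and hence equals it. So all these curves belong to the pencil. ∎

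In the second alternative we can obtain the exact slope bound. From now on put
$$v=\delta2^{\delta^2},\qquad \eta=\frac1{20\delta^2(v+1)} .$$
Suppose that $n$ is large and that exactly $M\ge(1-\eta)n$ curves are members of a pencil of degree $e$. Its base locus $B$ consists of $e^2$ points. The number $u=n-M$ of other curves satisfies
$$\delta^2(v+1)u\le M/10. \tag{6}$$
Let $F$ be the class of a member on the blow-up at $B$. Call a curve *horizontal* if its strict transform has positive intersection with $F$, and let $w$ be the number of horizontal curves.

**Proposition 6.** *In this situation,*
$$f_1-3f_0\le e^2(M-3)+\Bigl(\frac1{10}-\frac{17}{20}w\Bigr)M, \tag{7}$$
$$\bar c_2\ge\Bigl(2e^2-3e+\frac9{10}w-\frac1{10}\Bigr)M-\delta^2, \tag{8}$$
$$\bar c_1^2-2\bar c_2\ge-\delta^2(w+v+2). \tag{9}$$

*Proof.* Consider a non-member whose strict transform is orthogonal to $F$. If its square were nonnegative, the last part of the preceding proof would show that it is a member. Its square is therefore negative, and it is determined by its class. Hence $u\le w+v$.

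A horizontal curve meets each of the $M$ members outside $B$, at points that are distinct for distinct members. At most $\delta^2u\le M/10$ of these points lie on another non-member. So there are at least $9wM/10$ double points outside $B$.

A point outside $B$ lies on at least $m_p-1$ non-members. By Bézout's theorem and (6),
$$\sum_{\substack{p\notin B\\ m_p\ge4}}(m_p-3)\le\delta^2\binom u2\le\frac{wM}{20}+\frac{\delta^2uv}2 .$$
The base points contribute at most $e^2(M-3)+\delta^2u$ to $f_1-3f_0$. Adding the contributions and using (6) once more gives (7).

Counting only the base points and the double points above, we find
$$f_1-f_0\ge e^2(M-1)+\tfrac9{10}wM .$$
Since $d_i^2-3d_i\ge-2$ and $2u\le M/10$, formula (1) gives (8).

Finally, $f_1-2f_0\ge e^2(M-2)$ and $\sum d_i^2\le e^2M+\delta^2u$. Thus (9) follows from (3). ∎

## 4. A Melchior-type inequality

Euler's formula identifies the obstruction in Question 1.

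**Proposition 7.** *Let $\mathcal{CL}$ be a totally real arrangement of $d\ge2$ lines and $k\ge1$ conics. Let $p_j$ be the number of its regions in $\mathbb P^2_{\mathbb R}$ with $j$ sides. Then*
$$\Phi=p_2-6k-\sum_{j\ge4}(j-3)p_j .$$

*Proof.* The real locus is connected and contains a line, so every region is a disc. Every curve carries at least two vertices, so $p_1=0$. There are $f_0$ vertices and $f_1$ edges, whence
$$f_0-f_1+\sum p_j=1,\qquad \sum jp_j=2f_1 .$$
It follows that $f_1-3f_0=-3-\sum(j-3)p_j$. Now apply (2). ∎

We must therefore control two-sided regions. For this we use the following result.

**Theorem 8** (Sharir and Zahl [SZ]). *For every $\delta$ there is $\kappa=\kappa(\delta)$ with the following property. Any $n$ algebraic curves in $\mathbb R^2$ of degree at most $\delta$, without common components, can be cut at finitely many points into $O(n^{3/2}\log^\kappa n)$ Jordan arcs, any two of which have at most one common point.*

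**Proposition 9.** *Every arrangement of type $(\delta,b)$ satisfies*
$$f_1-3f_0=\sum_{r\ge4}(r-3)t_r-t_2\le O(n^{3/2}\log^\kappa n).$$

*Proof.* Work in a real affine chart containing all real singular points. Cut the real curves into $A$ open arcs as in Theorem 8. Let $f_0^{\mathbb R}$ and $f_1^{\mathbb R}$ be the contributions of the real points to $f_0$ and $f_1$.

Join two real singular points whenever they are consecutive on an arc. The resulting graph is planar, because no edge has a singular point in its interior. It is simple, because two arcs share at most one point.

At most $2A$ point-curve incidences occur at ends of arcs, and an arc containing $s$ singular points gives at least $s-1$ edges. So the graph has at least $f_1^{\mathbb R}-3A$ edges. The edge bound for simple planar graphs yields
$$f_1^{\mathbb R}-3f_0^{\mathbb R}\le3A .$$
The non-real points contribute at most $bn$ to $f_1-3f_0$. ∎

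## 5. Harbourne indices of real conic-line arrangements

By Bézout's theorem, the Harbourne index of a conic-line arrangement is
$$H=\frac{(d+2k)^2-\sum r^2t_r}{f_0}=\frac{4k+d-f_1}{f_0}.$$
In [PSz, Section 5] it is bounded below by $-4.5$, under a hypothesis on the lines. Over the reals, the asymptotic bound is $-3$.

**Corollary.** *Conic-line arrangements of type $(2,b)$ with $n$ components satisfy*
$$H\ge-3-O(n^{-1/2}\log^\kappa n).$$

*Proof.* We may assume that $n$ is large. If $f_0\ge cn^2$, the claim follows from Proposition 9. Otherwise Proposition 6 applies.

If $w\ge1$, then (7) gives $f_1-3f_0\le e^2M\le4k+d$, so $H\ge-3$.

If $w=0$ and $e=1$, the arrangement is a pencil of lines, and $H=0$.

If $w=0$ and $e=2$, the arrangement consists of conics through four points and $d\le6$ lines joining pairs of these points. Let $t$ be the number of further singular points, all of which are double. Then
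$$H=-\frac{d+2t}{4+t}\ge-2 .$$
∎

The arrangements with $x=0$ in the proof of Theorem 11 below show that $-3$ cannot be improved.

## 6. Log-Chern slopes of real arrangements

As in [PSz], we assume that $t_n=0$. We also exclude quasi-pencils of lines, for which $\bar c_2=0$. The remaining arrangements are called *non-degenerate*.

**Theorem 10.** *Fix $\delta$ and $b$. There are constants $C$, $\kappa$ and $n_0$ such that every non-degenerate arrangement of type $(\delta,b)$ with $n\ge n_0$ curves satisfies $\bar c_2>0$ and*
$$2-\frac Cn\le E\le\frac52+\frac{C\log^\kappa n}{\sqrt n}.$$
*If at least $(1-\eta)n$ of the curves are members of one pencil, then $E<5/2$.*

*Proof.* We use the alternative of Proposition 5.

Suppose first that $f_0\ge cn^2$. By (1),
$$\bar c_2\ge f_0-2n\ge cn^2/2$$
for large $n$. By (2) and Proposition 9, we have $\Phi\le O(n^{3/2}\log^\kappa n)$. By (3), we have $\bar c_1^2-2\bar c_2\ge-\delta^2n$. Dividing by $\bar c_2$ gives both bounds.

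Now suppose that a pencil contains at least $(1-\eta)n$ of the curves. There are two cases.

* **Either $e\ge2$ or $w\ge2$.** By (2) and (7),
$$\Phi\le\Bigl(3e-2e^2+\frac1{10}-\frac{17}{20}w\Bigr)M<0 .$$
By (8), we have $\bar c_2\ge(w+1)M/10$ for large $n$. Thus $E<5/2$, and (9) gives
$$E\ge2-\frac{10\,\delta^2(v+2)}M .$$

* **We have $e=1$ and $w\le1$.** For a pencil of lines, every non-member is horizontal. Non-degeneracy therefore forces the arrangement to consist of $M$ concurrent lines and one curve of degree $a\ge2$ that avoids their common point. Direct computation gives
$$\bar c_2=(a-1)(M+a-2),\qquad \Phi=-(a-1)(M+3a).$$
Again $E<5/2$, and (9) gives the lower bound. ∎

By a *limit slope* we mean a limit of slopes along a sequence of non-degenerate arrangements with $n\to\infty$.

**Theorem 11.** *The limit slopes of totally real conic-line arrangements form exactly the interval $[2,5/2]$. Every value is obtained from arrangements of three lines and a growing number of conics.*

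*Proof.* Theorem 10 gives one inclusion. For the other, we transport line arrangements with the required slopes (compare [EFU]) by a Cremona transformation.

Let $\mathcal R_m$, for $m\ge4$, consist of the side lines and the symmetry axes of a regular $m$-gon. It has
$$t_2=m,\qquad t_3=\binom m2,\qquad t_m=1 .$$
Fix $x\ge0$ and add $\lfloor xm\rfloor$ general real lines. Putting $s=4x+x^2$, we obtain
$$t_2=\tfrac12sm^2+O(m),\qquad t_3=\tfrac12m^2+O(m).$$

Apply a quadratic Cremona transformation centred at three general real points. The lines become smooth conics, which pass through the three fundamental points of the inverse map with distinct tangents. All their other intersections are the images of the old ones.

Add the three lines joining these fundamental points. Each of them meets each conic transversally at two fundamental points. The resulting arrangement is totally real and non-degenerate.

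The four points of large multiplicity and the degree terms contribute $O(m)$ to (1). Hence
$$E\longrightarrow\frac{5+2s}{2+s}\qquad(m\to\infty).$$
These numbers fill $(2,5/2]$, and a diagonal sequence gives the value $2$. ∎

One might hope to remove the error term by a closer study of the regions in Proposition 7. The next example shows that this requires more than convexity and the correct numbers of intersections.

**Example 12** (Regular polygon with an oval). Let $m\ge8$ be even. In the polygon defining $\mathcal R_m$, mark the midpoints of all sides and every second vertex. These $3m/2$ points are in strictly convex position, so some smooth, strictly convex closed curve $O$ passes through them.

Each side line meets $O$ transversally in two marked points, namely a vertex and a midpoint. Each axis passes through the interior of $O$, so it also meets $O$ transversally in two points. Thus $O$ meets every line as a conic would.

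The only new singular points are $m/2$ double points, one on each half-axis pointing to an unmarked vertex. Each marked point was already singular, and its multiplicity increases by one. Therefore
$$f_1-3f_0=-3+\frac{3m}2-\frac m2=m-3 .$$
Counting $O$ as a conic in (2), we get $\Phi=m-6>0$.

For $m=8$ the arrangement has $16$ lines, one oval, and
$$t_2=4,\qquad t_3=32,\qquad t_4=4,\qquad t_8=1 .$$
Formula (1) gives the ratio $141/56>5/2$.

The oval is not a conic. A conic through the marked points would be invariant under rotation by $4\pi/m$, and so would be a circle centred at the centre of the polygon. But the marked points lie at two different distances from the centre.

Our results also describe what a large totally real counterexample to Question 1 must look like. By Proposition 5 and Theorem 10, it has at least $cn^2$ singular points. By Theorem 8, it has $O(n^{3/2}\log^\kappa n)$ two-sided regions. Indeed, each such region has a cut on one of its two closed sides, and each cut serves at most four regions. By Proposition 7, all but $O(n^{3/2}\log^\kappa n)$ of its regions are then triangles.

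We close with the other case that our method does not reach.

**Question 13.** Does Theorem 10 hold for real arrangements without any restriction on their non-real singular points?

## References

[Be] J. Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erdős in combinatorial geometry, *Combinatorica* 3 (1983), 281–297.

[EFU] S. Eterović, F. Figueroa and G. Urzúa, On the geography of line arrangements, *Adv. Geom.* 22 (2022).

[JP] M. Janasz and P. Pokora, On $\mathscr M$-arrangements of conics and lines with ordinary singularities, arXiv:2512.24707.

[Me] E. Melchior, Über Vielseite der projektiven Ebene, *Deutsche Math.* 5 (1941), 461–475.

[PS] J. Pach and M. Sharir, On the number of incidences between points and curves, *Combin. Probab. Comput.* 7 (1998), 121–127.

[PSz] P. Pokora and T. Szemberg, Conic-line arrangements in the complex projective plane, arXiv preprint, February 2020.

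[SZ] M. Sharir and J. Zahl, Cutting algebraic curves into pseudo-segments and applications, *J. Combin. Theory Ser. A* 150 (2017), 1–35.

[So] A. J. Sommese, On the density of ratios of Chern numbers of algebraic surfaces, *Math. Ann.* 268 (1984), 207–221.
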